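\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title{Nearly Exact Golay Pairs of Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $n$ there are two sequences of length $n$, with entries of absolute value $1$, whose aperiodic autocorrelations cancel up to an error of $O(\exp(-n^c))$ at every non-zero shift. Thus polyphase Golay pairs exist in all lengths up to a stretched exponential error. We do not determine whether this error can always be made zero.
\end{abstract}

\section{Introduction}

Given a finitely supported complex sequence $a$, its \emph{aperiodic autocorrelation} at the shift $k\in\Z$ is
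$$
C_a(k)=\sum_x a(x+k)\overline{a(x)}.
$$
A sequence of length $n$ is \emph{unimodular} (or \emph{polyphase}) if its $n$ entries all have absolute value $1$. Following \cite{Golay}, two such sequences $a,b$ form a \emph{complementary pair}, or \emph{Golay pair}, if
\begin{equation}\label{GolayEqn}
C_a(k)+C_b(k)=0
\end{equation}
for all $k\neq 0$. It is an old problem to decide which lengths admit such a pair. This paper concerns how nearly Equation \ref{GolayEqn} can be satisfied when the length is prescribed.

The classical case is that of entries $\pm1$, where the constructions of Golay \cite{Golay} and Turyn \cite{Turyn} give the lengths $2^i10^j26^l$. Polyphase pairs were studied by Sivaswamy in \cite{Siv} and by Frank in \cite{Frank}. Craigen, Holzmann and Kharaghani \cite{CHK} obtained further lengths by combining pairs of lengths $3,5,11$ and $13$ whose entries are fourth roots of unity. These constructions multiply lengths together, starting from a few sporadic examples. The lengths that they reach have density zero, and only finitely many are odd.

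Approximate pairs are known for more lengths. Liu, Parampalli and Guan \cite{LPG} gave binary pairs of lengths $2^m\pm1$ for which the left side of Equation \ref{GolayEqn} is at most $2$ in absolute value. For arbitrary $n$ there are numerical methods (see for example \cite{SNS}), but the best published bound known to us is $O(\sqrt n)$, which is already attained by sequences with quadratic phase (see \cite{MowLi}).

We prove the following.

\begin{thm}\label{MainThm}
There is an absolute constant $c>0$ so that for every $n$ there exist unimodular sequences $a,b$ of length $n$ with
$$
\max_{k\neq0}|C_a(k)+C_b(k)|=O(\exp(-n^c)).
$$
For $n$ sufficiently large, these sequences satisfy Equation \ref{GolayEqn} exactly when $1\leq |k|\leq n^{1/200}$ and when $|k|\geq n/2+n^{1/300}$.
\end{thm}

This stops short of producing exact pairs of every length, and that problem is left open here. It does show that no arithmetic property of $n$, such as being odd or prime, can force an error as large as any fixed negative power of $n$.

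Our sequences are built from chirps, that is, sequences whose frequency sweeps slowly around the circle. Smoothly tapered chirps are also the basis of the ultraflat polynomials of Kahane \cite{Kahane} and of Bombieri and Bourgain \cite{BB}. The difficulty is that a unimodular sequence cannot be tapered, and a sharp end correlates with the rest of the chirp. We use an identity of Golay and Turyn to make the two ends of our pair cancel each other exactly, while allowing its two halves to overlap smoothly in the middle. This leaves one sharp end, which we hide using the one-bit quantization scheme of G\"unt\"urk \cite{Gunturk}. The remaining error is concentrated at small shifts, and is removed by Brouwer's fixed point theorem.

Section \ref{BasicSec} collects the identity and the two cancellation estimates that we need. Section \ref{ConstructionSec} constructs a family of unimodular pairs. We bound their correlations at large shifts in Section \ref{LargeSec} and compute them at small shifts in Section \ref{SmallSec}. Section \ref{FinalSec} completes the proof and records some consequences.

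\section{Basic Concepts}\label{BasicSec}

It will be convenient to center our sequences at the origin. We let $N=(n-1)/2$ and $\Lambda=N+\Z$, so that $\Lambda=-\Lambda$. A sequence of length $n$ is then a function on $\Lambda$ supported in $[-N,N]$.

We begin with a form of the identity behind the constructions in \cite{Golay,Turyn}. It is usually applied to pieces with disjoint supports, but it holds without that assumption.

\begin{lem}\label{FoldLem}
Let $u,v$ be sequences of length $n$. Let
$$
f(x)=u(x)+\overline{v(-x)},\qquad g(x)=v(x)-\overline{u(-x)},
$$
and let $a=f+ig$ and $b=f-ig$. Then $C_a+C_b=4(C_u+C_v)$. If $|f|^2+|g|^2=1$ and $f\bar g$ is real on $\Lambda\cap[-N,N]$, then $a$ and $b$ are unimodular.
\end{lem}
\begin{proof}
Write $\hat u(t)=\sum_x u(x)e^{-ixt}$, so that $|\hat u(t)|^2=\sum_k C_u(k)e^{-ikt}$. We have $\hat f=\hat u+\overline{\hat v}$ and $\hat g=\hat v-\overline{\hat u}$. The cross terms in $|\hat f|^2$ and $|\hat g|^2$ are $2\,\textrm{Re}(\hat u\hat v)$ and $-2\,\textrm{Re}(\hat u\hat v)$. Hence
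$$
|\hat a|^2+|\hat b|^2=2(|\hat f|^2+|\hat g|^2)=4(|\hat u|^2+|\hat v|^2).
$$
The last claim holds since $|f\pm ig|^2=|f|^2+|g|^2\pm2\,\textrm{Im}(f\bar g)$.
\end{proof}

Next we give a version of the principle of non-stationary phase in which the scale may vary from point to point.

\begin{lem}\label{PhaseLem}
Let $R\geq2$ be an integer and $Q>0$. Let $F$ be a smooth function supported in an interval of length $n$, and let $\Phi$ be real and smooth near the support of $F$. Suppose that at each point of this support there are $\mu,\lambda>0$ with $\mu\lambda\geq Q$ so that
\begin{itemize}
\item the distance from $\Phi'$ to $2\pi\Z$ is at least $\mu$,
\item $|F^{(j)}|\leq\lambda^{-j}$ for $0\leq j\leq R$,
\item $|\Phi^{(j+1)}|\leq\mu\lambda^{-j}$ for $1\leq j\leq R$.
\end{itemize}
Then $\left|\sum_{x\in\Lambda}F(x)e^{i\Phi(x)}\right|\leq 3n(3R/Q)^R$.
\end{lem}
\begin{proof}
By Poisson summation, the sum is bounded by
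$$
\sum_{m\in\Z}\left|\int F(x)e^{i(\Phi(x)-2\pi mx)}dx\right|.
$$
Let $\Psi=\Phi'-2\pi m$ and integrate by parts $R$ times. Each step divides the amplitude by $\Psi$ and differentiates it. Up to factors of absolute value $1$, the resulting amplitude is a sum of at most $(3R)^R$ terms
$$
F^{(j_0)}\Psi^{(j_1)}\cdots\Psi^{(j_s)}\Psi^{-R-s},\qquad j_0+\cdots+j_s=R,\quad j_1,\ldots,j_s\geq1.
$$
As $|\Psi|\geq\mu$, each term is at most $(\lambda|\Psi|)^{-R}$ in absolute value. Since $\mu\leq\pi$,
$$
\sum_m|\Phi'-2\pi m|^{-R}\leq2\mu^{-R}\sum_{l\geq0}(2l+1)^{-2}\leq3\mu^{-R}.
$$
Integrating over the support of $F$ gives the result.
\end{proof}

The following Lemma is essentially due to G\"unt\"urk \cite{Gunturk}. Its point is that $G$ is not required to vanish at $0$.

\begin{lem}\label{SignLem}
For each integer $R\geq1$ there are signs $\tau_0,\tau_1,\ldots\in\{-1,1\}$ so that for every smooth function $G$ on $[0,\infty)$ that vanishes on $[X,\infty)$,
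$$
\left|\sum_{m\geq0}\tau_mG(m)\right|\leq2(X+1)(4R^2)^R\sup|G^{(R)}|.
$$
\end{lem}
\begin{proof}
Let $B=4R^2$. Suppose that $q$ is a real polynomial of degree less than $R$ with $|q|\leq1$ on $\{1,\ldots,B\}$, and let $M$ be the maximum of $|q|$ on $[0,B]$. By Markov's inequality, $|q'|\leq 2R^2M/B=M/2$ on $[0,B]$. Hence $M\leq1+M/2$, and so $|q(0)|\leq2$. By the Hahn--Banach theorem, there are real $d_1,\ldots,d_B$ with $\sum|d_l|\leq2$ so that $q(0)=\sum d_lq(l)$ for all $q$ of degree less than $R$.

Let $y_m=0$ for $m<0$. For $m\geq0$, let $\tau_m$ be the sign of $\sum_l d_ly_{m-l}$ (taking $\tau_m=1$ if this sum is $0$), and let $y_m=\sum_l d_ly_{m-l}-\tau_m$. By induction, $|y_m|\leq1$. Furthermore,
$$
\sum_{m\geq0}\tau_mG(m)=\sum_{m\geq0}y_m\left(\sum_{l=1}^B d_lG(m+l)-G(m)\right).
$$
The expression in parentheses is $0$ for $m\geq X$. By Taylor's theorem it is always at most $2B^R\sup|G^{(R)}|$ in absolute value.
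\end{proof}

We will take $R$ to be a small power of $n$, so we need to keep track of derivatives of high order.

\begin{defn}
Let $M$ and $\lambda$ be positive functions on an interval. We write $f\in\G(M,\lambda)$ if there is an absolute constant $C$ so that
$$
|f^{(j)}(x)|\leq C^{j+1}j^{Cj}M(x)\lambda(x)^{-j}
$$
for all $j\geq0$ and all $x$ in the interval, where $0^0=1$.
\end{defn}

We will use the following rules, each a bounded number of times. They follow pointwise from the formulas of Leibniz and Fa\`a di Bruno, the latter of which has at most $j^j$ terms.
\begin{itemize}
\item If $f\in\G(M,\lambda)$ and $g\in\G(M',\lambda)$, then $fg\in\G(MM',\lambda)$ and $f'\in\G(M/\lambda,\lambda)$.
\item If $f\in\G(M,\lambda)$ and $|f|=\Omega(M)$, then $1/f\in\G(1/M,\lambda)$.
\item If $H\in\G(M,\kappa)$ for numbers $M,\kappa$, and $f'\in\G(\kappa/\lambda,\lambda)$, then $H\circ f\in\G(M,\lambda)$.
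\end{itemize}
Notice that if $f\in\G(M,\lambda)$ and $R\geq 2$, then $|f^{(j)}|\leq M(R^{O(1)}/\lambda)^j$ for $1\leq j\leq R$. Notice also that the usual cutoff functions built from $e^{-1/t}$ lie in $\G(1,1)$. All of our implied constants are absolute.

\section{The Construction}\label{ConstructionSec}

In this Section, we build a unimodular pair of length $n$ for each member of a compact convex set of trigonometric polynomials. We assume from now on that $n$ is sufficiently large. Let $\epsilon=1/600$, and let
$$
\delta=n^{-\epsilon},\qquad \ell=n^{2\epsilon},\qquad D=n^{3\epsilon},\qquad L=n^{6\epsilon}=n^{1/100},
$$
$$
N'=N+\ell,\qquad T=\frac{\delta N'}{2\pi},\qquad R=\lfloor n^\gamma\rfloor.
$$
Here $\gamma>0$ is an absolute constant, small enough that each of the finitely many factors $R^{O(1)}$ below is at most $n^{\epsilon/10}$. In particular, whenever we apply Lemma \ref{PhaseLem} with $Q\geq n^\epsilon/R^{O(1)}$, its bound is less than $e^{-2R}$.

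The sequences $u$ and $v$ of Lemma \ref{FoldLem} will be supported in $I=[-\ell,N]$. On this interval we use the scale
$$
r(x)=\min(x+2\ell,\ N'-x,\ T).
$$
This function is concave, $1$-Lipschitz and at least $\ell$.

We first choose the frequency of our chirp. For $0<y<N'$, let
$$
\vartheta(y)=\delta\log\left(\frac{e^{y/T}-1}{1-e^{(y-N')/T}}\right).
$$
This is nearly linear on most of its domain, and accelerates at both ends. It is nevertheless exactly equidistributed modulo $2\pi$.

\begin{lem}\label{EquiLem}
For every non-zero integer $k$, $\int_0^{N'}e^{ik\vartheta(y)}dy=0$.
\end{lem}
\begin{proof}
The function $\vartheta$ is an increasing bijection from $(0,N')$ to $\R$. Since $N'/T=2\pi/\delta$, its inverse is
$$
y(t)=T\log(1+e^{t/\delta})-T\log(1+e^{(t-2\pi)/\delta}).
$$
The sum $\sum_{m\in\Z}y'(t+2\pi m)$ therefore telescopes to the constant $T/\delta$. The Lemma follows on substituting $y=y(t)$.
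\end{proof}

We flatten this function near the origin. Fix a smooth, non-decreasing $Y:\R\rightarrow\R$ with $Y'\in\G(1,1)$, with $Y(t)=1$ for $t\leq1$, and with $Y(t)=t$ for $t\geq2$. Let
$$
\theta(x)=\vartheta(\ell Y(x/\ell)),\qquad \phi_0(x)=\int_0^x\theta(y)dy.
$$
Then $\theta$ is non-decreasing and agrees with $\vartheta$ on $[2\ell,N]$, while $\phi_0$ is odd on $[-\ell,\ell]$. We have
$$
\vartheta'(y)=\frac{\delta}{T}\left(1+\frac1{e^{y/T}-1}+\frac1{e^{(N'-y)/T}-1}\right).
$$
Using Cauchy's estimates on discs of radius $\min(y,N'-y,T)/2$ for the upper bounds, we find that
\begin{equation}\label{ThetaEqn}
\theta'\in\G(\delta/r,r)\ \textrm{ on } I,\qquad \theta'=\Omega(\delta/r)\ \textrm{ on }[2\ell,N].
\end{equation}
Let $x_1=N-3T\log n$. The definition of $\vartheta$ gives
\begin{equation}\label{RangeEqn}
\begin{aligned}
\theta(-\ell)&\geq-\delta\log n,\\
\theta(x_1\pm T)&=2\pi-3\delta\log n+O(\delta),\\
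\theta(N)&\leq2\pi+O(\delta\log n).
\end{aligned}
\end{equation}

Next, we introduce our free parameters.

\begin{defn}
Let $\mathcal P$ be the set of real trigonometric polynomials
$$
p(t)=\sum_{1\leq|m|\leq RD}p_me^{imt}\qquad\textrm{with}\qquad|p_m|\leq L^3e^{-|m|/D}.
$$
We let $p_m=0$ for all other $m$.
\end{defn}

Every $p\in\mathcal P$ satisfies
\begin{equation}\label{NormEqn}
\sum_m|p_m|e^{|m|/D}\leq 2RDL^3\leq L^4,
\end{equation}
and hence lies in $\G(L^4,1/D)$. Fix a cutoff $\zeta\in\G(1,r)$ with values in $[0,1]$, supported in $[\sqrt n,N-\sqrt n]$, and equal to $1$ on $[2\sqrt n,N-2\sqrt n]$. Let
$$
w(x)=\frac{2\pi\zeta(x)}{N'\theta'(x)},\qquad \psi(x)=w(x)p(\theta(x)),\qquad \phi=\phi_0+\psi,
$$
where $w=0$ off the support of $\zeta$. By Equation \ref{ThetaEqn},
\begin{equation}\label{PsiEqn}
w\in\G(r/T,r),\qquad \psi\in\G(L^4r/T,\ r/D).
\end{equation}

Lastly, we choose the amplitudes. Fix a non-decreasing $\sigma\in\G(1,1)$ with $\sigma(t)=0$ for $t\leq-1$ and $\sigma(t)+\sigma(-t)=\pi/2$ for all $t$. Let
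$$
\alpha(x)=\sigma\left(\frac{x-x_1}{T}\right),\qquad \beta(x)=\sigma\left(\frac{x-N}{\ell}+2\right).
$$
Thus $\alpha$ rises from $0$ to $\pi/2$ on $[x_1-T,x_1+T]$, and $\beta$ does so on the later interval $[N-3\ell,N-\ell]$. With the signs $\tau_m$ of Lemma \ref{SignLem}, we define for $x\in\Lambda\cap I$
\begin{align*}
v(x)&=\sin\sigma(x/\ell)\,\cos\alpha(x)\,e^{i\phi(x)},\\
u(x)&=\sin\alpha(x)\,\big(\cos\beta(x)+i\tau_{N-x}\sin\beta(x)\big)\,e^{i\phi(x)}.
\end{align*}
Both are $0$ outside of $I$.

\begin{prop}\label{UnimodularProp}
For every $p\in\mathcal P$, the sequences $a,b$ obtained from $u,v$ by Lemma \ref{FoldLem} are unimodular.
\end{prop}
\begin{proof}
For $\ell\leq x\leq N$ we have $f=u$ and $g=v$, with $|u|=\sin\alpha$ and $|v|=\cos\alpha$. The product $u\bar v$ is real because $v=0$ wherever $\beta\neq0$. For $-N\leq x\leq-\ell$ we have $f(x)=\overline{v(-x)}$ and $g(x)=-\overline{u(-x)}$, so the same argument applies. For $|x|<\ell$ we have $u(\pm x)=0$ and $\phi(-x)=-\phi(x)$. Therefore
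$$
f(x)=\cos\sigma(x/\ell)\,e^{i\phi(x)},\qquad g(x)=\sin\sigma(x/\ell)\,e^{i\phi(x)}.
$$
In each case the hypothesis of Lemma \ref{FoldLem} holds.
\end{proof}

For the rest of the paper we write
$$
E_k(p)=C_u(k)+C_v(k).
$$
Since $E_{-k}=\overline{E_k}$, it remains to find a $p$ that makes $E_k(p)$ small for all $k\geq1$.

\section{The Bound for Large Shifts}\label{LargeSec}

In this Section, we show that large shifts are harmless for every choice of $p$.

\begin{prop}\label{LargeProp}
We have $|E_k(p)|\leq3e^{-2R}$ if $p\in\mathcal P$ and $k\geq L$, and also if $p=0$ and $k\geq D$.
\end{prop}

The idea is as follows. The sequence $v$ is a smooth chirp that stops just before it would repeat a frequency. The smooth part of $u$ is a chirp confined to a short arc of frequencies, and the signs $\tau_m$ make the sharp end of $u$ almost invisible on that arc.

\begin{proof}
Let $D'=D$ in the first case and $D'=1$ in the second, so that $k\geq10D'\ell$ in both. By Equation \ref{PsiEqn}, $\psi'=o(\delta)$ and $\psi''\in\G(L^5/(Tr),r/D)$, where $L^5/T=o(\delta)$. On the support of $\psi$ we have $r/D\geq\ell$. Combining this with Equation \ref{ThetaEqn}, we see that $\phi'$ is non-decreasing on $I$, and that
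\begin{equation}\label{PhiEqn}
\phi''\in\G\big(\delta/r,\ \max(\ell,r/D')\big)\ \textrm{ on }I,\qquad \phi''=\Omega(\delta/r)\ \textrm{ on }[2\ell,N].
\end{equation}

For $x$ with $x,x+k\in I$, let $\Phi(x)=\phi(x+k)-\phi(x)$, and let
$$
\rho=\min(r(x),r(x+k)),\qquad \mu=\delta\min(1,k/\rho),\qquad \lambda=\max(\ell,\rho/D').
$$
Then $\lambda\leq\rho$ and
$$
\mu\lambda\geq\delta\min(\ell,k/D')=\delta\ell=n^\epsilon.
$$
On $[x,x+k]$ we have $\rho\leq r\leq\rho+k$, and at least half of this interval lies in $[2\ell,N]$. Integrating $\phi''$ over it gives
$$
\Phi'(x)=\Omega\left(\frac{\delta k}{\rho+k}\right)=\Omega(\mu).
$$
We also have $\Phi''\in\G(\mu/\lambda,\lambda)$. If $k\leq\rho$, this follows from Equation \ref{PhiEqn} by writing $\Phi''(x)=\int_0^k\phi'''(x+t)dt$. If $k>\rho$, it follows by bounding $\phi''(x+k)$ and $\phi''(x)$ separately.

We first bound $C_v(k)$. Here $x$ and $x+k$ lie in $[-\ell,x_1+T]$, so by Equation \ref{RangeEqn},
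$$
\Phi'(x)\leq2\pi-2\delta\log n+O(\delta)\leq2\pi-\delta.
$$
Hence the distance from $\Phi'$ to $2\pi\Z$ is $\Omega(\mu)$. The amplitude $V(x)=\sin\sigma(x/\ell)\cos\alpha(x)$ is smooth and compactly supported on $\R$, and lies in $\G(1,r)$ on $I$. Therefore $V(x+k)V(x)\in\G(1,\lambda)$. After dividing $\mu$ by a constant and $\lambda$ by $R^{O(1)}$, we may apply Lemma \ref{PhaseLem}, which gives $|C_v(k)|\leq e^{-2R}$.

Next, write $u=u_0+h$, where $u_0=Ue^{i\phi}$ with $U=\sin\alpha\cos\beta$. The function $U$ is smooth on $\R$, is supported in $[x_1-T,N-\ell]$, and lies in $\G(1,r)$. The sequence $h$ is supported in $[N-3\ell,N]$, where it equals $i\tau_{N-x}\sin\beta(x)e^{i\phi(x)}$. When $x$ and $x+k$ both lie in $[x_1-T,N]$, Equation \ref{RangeEqn} gives
\begin{equation}\label{ArcEqn}
\Phi'(x)=O(\delta\log n).
\end{equation}
The argument used for $v$ thus shows that $|C_{u_0}(k)|\leq e^{-2R}$.

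Since $k>3\ell$, the only other contribution to $C_u(k)$ is
$$
\sum_xh(x+k)\overline{u_0(x)}=i\sum_{m\geq0}\tau_mG(m),
$$
where, for real $m\geq0$,
$$
G(m)=\sin\beta(N-m)\,U(N-m-k)\,e^{i\Phi(N-m-k)},
$$
interpreted as $0$ where the amplitude vanishes. This function is smooth on $[0,\infty)$ and vanishes for $m\geq3\ell$. On its support, Equation \ref{ArcEqn} and our bound on $\Phi''$ show that $\Phi'\in\G(\delta\log n,\ell)$. As $\ell\geq1/\delta$, it follows that $G\in\G(1,1/(\delta\log n))$. By Lemma \ref{SignLem}, this contribution is at most
$$
2(3\ell+1)\left(R^{O(1)}\delta\log n\right)^R\leq e^{-2R}
$$
in absolute value. Adding our three bounds proves the Proposition.
\end{proof}

\section{The Bound for Small Shifts}\label{SmallSec}

We now show that each small shift is controlled by a single coefficient of $p$.

\begin{prop}\label{SmallProp}
For $p\in\mathcal P$ and $1\leq k\leq L$,
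$$
E_k(p)=2\pi k^2p_{-k}+O\left(L^2e^{-k/D}+e^{-2R}\right).
$$
\end{prop}

We will use the fact that if $\ell\leq x\leq N-3\ell-k$, then the contribution of $x$ to $E_k(p)$ is
\begin{equation}\label{TermEqn}
\cos\big(\alpha(x+k)-\alpha(x)\big)\,e^{i(\phi(x+k)-\phi(x))}.
\end{equation}
We start with the case $p=0$.

\begin{lem}\label{ZeroLem}
For $1\leq k\leq L$, $E_k(0)=O(L^2e^{-k/D}+e^{-2R})$.
\end{lem}
\begin{proof}
For $k\geq D$ this follows from Proposition \ref{LargeProp}, so it is enough to show that $E_k(0)=O(L^2)$. The terms not covered by Equation \ref{TermEqn} contribute $O(L)$. Each remaining term differs from $\int_x^{x+1}e^{ik\theta(y)}dy$ by at most
$$
\big(\alpha(x+k)-\alpha(x)\big)+2k\big(\theta(x+k)-\theta(x)\big).
$$
The functions $\alpha$ and $\theta$ are non-decreasing, with total increase $O(1)$ on $I$. Hence these differences add up to $O(k^2)$. Since $\theta=\vartheta$ on $[2\ell,N]$, we conclude that
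$$
E_k(0)=\int_0^{N'}e^{ik\vartheta(y)}dy+O(L^2).
$$
The integral vanishes by Lemma \ref{EquiLem}.
\end{proof}

We can now prove Proposition \ref{SmallProp}.

\begin{proof}
Fix $k$. Only those $x$ in $I'=[\sqrt n-L,N-\sqrt n]$ make a contribution that depends on $p$, and these are all covered by Equation \ref{TermEqn}. For $1\leq|m|\leq RD$, let
\begin{align*}
F(x)&=\cos\big(\alpha(x+k)-\alpha(x)\big)\,e^{i(\phi_0(x+k)-\phi_0(x)-k\theta(x))},\\
g_m(x)&=w(x+k)e^{im(\theta(x+k)-\theta(x))}-w(x).
\end{align*}
Each $g_m$ is smooth and supported in $I'$, and
$$
\psi(x+k)-\psi(x)=\sum_mp_mg_m(x)e^{im\theta(x)}.
$$
Expanding the exponential, we obtain
\begin{equation}\label{SeriesEqn}
E_k(p)-E_k(0)=\sum_{s\geq1}\frac{i^s}{s!}\sum_{m_1,\ldots,m_s}p_{m_1}\cdots p_{m_s}\,S(m_1,\ldots,m_s),
\end{equation}
where, writing $\nu=k+m_1+\cdots+m_s$,
$$
S(m_1,\ldots,m_s)=\sum_{x\in\Lambda\cap I'}F(x)g_{m_1}(x)\cdots g_{m_s}(x)e^{i\nu\theta(x)}.
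$$

We first estimate $F$ and $g_m$ on $I'$. For $x\in I'$ and $0\leq t\leq k$, the numbers $r(x)$ and $r(x+t)$ are comparable and are $\Omega(\sqrt n)$. Hence $\theta(x+t)-\theta(x)\in\G(Ln^{-1/2},r)$ as a function of $x$. It follows that
$$
F\in\G(1,r),\qquad F=1+O(L^2n^{-1/2}).
$$
Let $W_m=w'+imw\theta'$. Since $|m|\leq L$ and $1/T=O(L/n)$, Equations \ref{ThetaEqn} and \ref{PsiEqn} give $W_m\in\G(L^2/n,r)$. We have
$$
g_m(x)=\int_0^kW_m(x+t)e^{im(\theta(x+t)-\theta(x))}dt,
$$
and therefore
\begin{equation}\label{gEqn}
g_m\in\G(L^3/n,r),\qquad g_m=kW_m+O(L^5n^{-3/2}).
\end{equation}
Let $\eta=L^4/n$. Then $|S(m_1,\ldots,m_s)|\leq n\eta^s$, and $L^4\eta=n^{-0.92}$. We divide the terms of Equation \ref{SeriesEqn} into four classes.

The first class consists of the terms with $s>R$. By Equation \ref{NormEqn}, they contribute at most $n\sum_{s>R}(L^4\eta)^s\leq e^{-2R}$.

The second consists of the terms with $s\leq R$ and $|\nu|\geq D$. Here $|\nu|\leq L+R^2D\leq2L$. Thus on $I'$ the derivative of the phase $\nu\theta$ is comparable in size to $|\nu|\delta/r$, is less than $\pi$ in absolute value, and lies in $\G(|\nu|\delta/r,r)$. By Equation \ref{gEqn} and the Leibniz rule for at most $R+1$ factors, the $j$th derivative of $\eta^{-s}Fg_{m_1}\cdots g_{m_s}$ is at most $(R^{O(1)}/r)^j$ for $0\leq j\leq R$. The spare factor of $L$ in $\eta$ absorbs the constant from each factor. Lemma \ref{PhaseLem} now applies with $Q=D\delta/R^{O(1)}$, and gives $|S(m_1,\ldots,m_s)|\leq\eta^se^{-2R}$. These terms contribute at most $e^{-2R}$ in total.

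In all of the remaining terms $|\nu|<D$, and so $|m_1|+\cdots+|m_s|\geq k-D$. By Equation \ref{NormEqn}, the sum over such tuples satisfies
\begin{equation}\label{ResonantEqn}
\sum|p_{m_1}\cdots p_{m_s}|\leq L^{4s}e^{1-k/D}.
\end{equation}
The third class consists of those with $s\geq2$. They contribute at most
$$
n\,e^{1-k/D}\sum_{s\geq2}(L^4\eta)^s=O(e^{-k/D}).
$$

The last class consists of those with $s=1$. By Equation \ref{gEqn} and our estimate for $F$,
$$
S(m)=k\sum_{x\in\Lambda}W_m(x)e^{i(k+m)\theta(x)}+O(L^5n^{-1/2}).
$$
The summand has derivative $O(L^3n^{-3/2})$, so we may replace the sum by an integral without changing the error term. Note that $W_me^{im\theta}=(we^{im\theta})'$. Integrating by parts and using the definition of $w$, we find that
\begin{align*}
iS(m)&=k^2\int w(x)\theta'(x)e^{i(k+m)\theta(x)}dx+O(L^5n^{-1/2})\\
&=\frac{2\pi k^2}{N'}\int_0^{N'}\zeta(x)e^{i(k+m)\vartheta(x)}dx+O(L^5n^{-1/2}).
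\end{align*}
Replacing $\zeta$ by $1$ costs $O(L^2n^{-1/2})$. By Lemma \ref{EquiLem}, the main term is then $2\pi k^2$ if $m=-k$, and $0$ otherwise. Using Equation \ref{ResonantEqn}, this class contributes
$$
2\pi k^2p_{-k}+O(L^9n^{-1/2}e^{-k/D}).
$$
Since $L^9n^{-1/2}\leq1$, the Proposition follows on adding the four classes and applying Lemma \ref{ZeroLem}.
\end{proof}

\section{Pairs of Every Length}\label{FinalSec}

We are now in a position to prove Theorem \ref{MainThm}.

\begin{proof}
By adjusting the implied constant, we may assume that $n$ is large. For $p\in\mathcal P$, define a real trigonometric polynomial $\tilde p$ by
$$
\tilde p_{-k}=p_{-k}-\frac{E_k(p)}{2\pi k^2},\qquad \tilde p_k=\overline{\tilde p_{-k}}\qquad(1\leq k\leq RD),
$$
with all other coefficients $0$. For these $k$ we have $e^{-2R}\leq e^{-k/D}$. Hence Proposition \ref{SmallProp} gives
$$
|\tilde p_{-k}|=O(L^2e^{-k/D}),
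$$
which is at most $L^3e^{-k/D}$. Thus $p\mapsto\tilde p$ is a continuous map from the compact convex set $\mathcal P$ to itself. By Brouwer's theorem it has a fixed point $p$.

For this $p$, we have $E_k(p)=0$ for $1\leq k\leq RD$. For $RD<k\leq L$ we have $p_{-k}=0$, so Proposition \ref{SmallProp} gives $E_k(p)=O(L^2e^{-R})$. For $k\geq L$, Proposition \ref{LargeProp} gives $|E_k(p)|\leq3e^{-2R}$. Finally, $E_k(p)=0$ for $k>N+\ell$, because $u$ and $v$ are supported in $I$.

By Proposition \ref{UnimodularProp} and Lemma \ref{FoldLem}, the corresponding sequences $a,b$ are unimodular of length $n$, and $C_a(k)+C_b(k)=4E_k(p)$. Since $D=n^{1/200}$ and $\ell=n^{1/300}$, the Theorem holds with $c=\gamma/2$.
\end{proof}

\subsection{Consequences}

Summing over the shifts, and decreasing $c$, gives the polynomial form of our result.

\begin{cor}
There is a $c>0$ so that for every $n$ there are polynomials $A,B$ of degree $n-1$, all of whose coefficients have absolute value $1$, with
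$$
|A(z)|^2+|B(z)|^2=2n+O(\exp(-n^c))
$$
uniformly for $|z|=1$.
\end{cor}

Rounding each entry to a nearest root of unity gives a version for finite alphabets.

\begin{cor}
For all positive integers $n$ and $q$, there are sequences $a,b$ of length $n$ whose entries are $q$th roots of unity, with
$$
\max_{k\neq0}|C_a(k)+C_b(k)|=O(n/q+\exp(-n^c)).
$$
\end{cor}

\subsection{The Exact Problem}

One would like to remove the remaining error by a further perturbation. A pair of length $n$ has $2n$ phases, and Equation \ref{GolayEqn} imposes $2n-2$ real conditions, so there is essentially no freedom to spare. Our proof uses only $O(RD)$ parameters, because it needs to correct only the small shifts. We have no bound on the inverse of the linearized problem at the other shifts, and we do not know whether exact pairs exist for all large $n$.

\end{document}
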